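\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{fact}{Fact}
\newtheorem{assumption}{Assumption}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\T}{\top}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{The Noise Sensitivity of the Randomized SVD\\ with Power and Block Krylov Iterations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Romanov determined the limiting singular values and vectors of the randomized SVD (R-SVD) of a low-rank matrix in white Gaussian noise, when the algorithm is run without iteration. We solve this problem for any fixed number $q$ of power iterations, and for the block Krylov method. With a Gaussian sketch no noise model is needed: the input may be any matrix whose spectrum consists of a bulk with an atomless limit and finitely many separated outliers. We find the bulk of the output, the sharp detection threshold, the outliers and the singular vector overlaps.

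The case $q=0$ settles both conjectures of Romanov's paper: the overlaps vanish at and below the threshold, and the optimal shrinker has the predicted closed form.

For a small sketching ratio $\beta$, we show that detection, estimation of the right singular vector and estimation of the left singular vector set in at signal strengths of order $\beta^{-1/(8q+8)}$, $\beta^{-1/(4q+4)}$ and $\beta^{-1/(4q+2)}$. The constants are explicit, and the sketching dimension may diverge arbitrarily slowly.
\end{abstract}

\section{Introduction}

The randomized SVD \cite{HMT} approximates the leading singular triples of a large matrix $Y$ by projecting it onto a subspace built from a few products of $Y$ with random vectors. In principal component analysis, $Y$ is a low-rank signal plus noise, and the two often have comparable norms. One then wants to know which signal components survive the projection, and how accurately they are recovered. Norm bounds on the approximation error are too coarse to decide this.

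Romanov \cite{Rom} gave an exact answer under the spiked model. A component creates an outlying singular value precisely when its strength exceeds a threshold that depends on the size of the sketch, and the outlier and its overlaps with the signal then have computable limits. That theory requires white Gaussian noise, and it covers only the algorithm without power iterations. Standard implementations do iterate, and their analysis is posed as an open problem in \cite{Rom}. The present paper carries it out.

\subsection{The randomized SVD algorithm}

Fix integers $q\ge0$ and $1\le k\le q+1$. Given $Y\in\RR^{n\times m}$ and a sketching matrix $\Omega\in\RR^{d\times m}$, the algorithm performs $q$ iterations and keeps the last $k$ iterates:
\begin{equation}\label{eq:alg}
\tilde Y=\big[(YY^\T)^{q-k+1}Y\Omega^\T,\ \ldots,\ (YY^\T)^{q}Y\Omega^\T\big]\in\RR^{n\times kd}.
\end{equation}
With $\mathcal P$ the orthogonal projection onto the range of $\tilde Y$, it returns the SVD
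\[
\hat Y=\mathcal PY=\sum_{i=1}^{kd}\hat\sigma_i\hat u_i\hat v_i^\T .
\]
The choice $k=1$ is the R-SVD with $q$ power iterations \cite{HMT}, and $k=q+1$ is the block Krylov method \cite{MM}. The algorithm studied in \cite{Rom} is $q=0$, $k=1$.

\subsection{Main contributions and paper structure}

\begin{itemize}
\item Theorems \ref{thm:bulk}--\ref{thm:vectors} extend the three main theorems of \cite{Rom} to all $q$ and $k$. For Gaussian sketches they also remove the noise model.
\item Corollary \ref{cor:spiked} specializes them to the spiked model, for every sketch allowed in \cite{Rom}. It proves Conjecture 1 of that paper, including the critical case. Theorem \ref{thm:q0} proves its Conjecture 2.
\item Proposition \ref{prop:small} and Theorem \ref{thm:sublinear} treat small sketches. The latter covers the whole range $1\ll d\ll n$, another regime left open in \cite{Rom}.
\end{itemize}

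The proof in \cite{Rom} uses the independence of the sketched and unsketched columns of the noise, which a power iteration mixes. We condition on $Y$ and use only the randomness of the sketch. The number of $\hat\sigma_i^2$ above a level $z$ is then the number of negative eigenvalues of a sum of independent rank-one matrices with signed weights. Each outlier of $Y$ contributes one term to this sum.

Section \ref{sec:setup} gives the assumptions and Section \ref{sec:main} the main results. Section \ref{sec:discussion} concerns small sketches and Section \ref{sec:shrink} denoising. The proofs are in Section \ref{sec:proofs} and the appendices.

\subsection{Related works}

The closest work is \cite{Rom}, which was preceded by an analysis of one-pass sketched PCA \cite{YLDW}. For iterated methods, upper bounds on approximation errors and subspace angles appear in \cite{HMT,MM,Sai}, and for signal-plus-noise inputs in \cite{ZT}. These bounds do not locate the detection threshold. Akhtiamov, Ghane and Hassibi \cite{AGH} compute the exact asymptotic Frobenius error of the R-SVD with a polynomial filter. Precise approximations of sketched projections and pseudoinverses are given in \cite{DLLM,LPJ}. These results do not describe individual singular triples of $\hat Y$.

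Our tools come from random matrix theory. We use the classical leave-one-out method \cite{BS}, the low-rank perturbation method of \cite{BN11,BN12}, and a strong convergence theorem \cite{FSW,Male}. For fixed $z$, the signed sum above is a block Wishart matrix. Variational formulas for the edges of such matrices, in the tradition of \cite{SC,Leh}, were obtained in \cite{PvH,MS,KMP}. Our formula \eqref{eq:edge} for the bulk edge is of this type, and we claim no novelty for the principle. We prove it directly because we need the dependence on $z$ up to the edge.

\section{Problem Setup and Assumptions}\label{sec:setup}

Let $N=n\wedge m$ and write the SVD of the input as
\[
Y=\sum_{j=1}^N\sqrt{\ell_j}\,a_jb_j^\T,\qquad \ell_1\ge\dots\ge\ell_N\ge 0.
\]
We let $n\to\infty$ with $q,k$ fixed and $m/n\to\gamma\in(0,\infty)$. Except in Theorem \ref{thm:sublinear},
\[
d/m\to\beta>0,\qquad d/N\to\alpha=\beta\max(1,\gamma),\qquad k\alpha<1 .
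\]
The last condition says that the algorithm does reduce the dimension. Unless stated otherwise, $\Omega$ is independent of $Y$ and has i.i.d.\ $\mathcal N(0,1/d)$ entries. Only its row space matters, so a uniformly random projection is equivalent.

\begin{assumption}\label{ass}
There are an atomless, compactly supported probability measure $\mu$ on $[0,\infty)$, with $\lambda_+=\max\supp\mu$, and numbers $\lambda_1>\dots>\lambda_{r_0}>\lambda_+$ ($r_0\ge0$), such that almost surely
\[
\frac1N\sum_{j}\delta_{\ell_j}\to\mu\ \text{weakly},\qquad \ell_i\to\lambda_i\quad(i\le r_0),\qquad \ell_{r_0+1}\to\lambda_+ .
\]
\end{assumption}

We call $\mu$ \emph{regular} if $\int(\lambda_+-x)^{-2}d\mu(x)=\infty$. A density with a square-root edge is regular.

\subsection{Known results on the spiked model}

In the spiked model, $Y=X+Z$ and $X=\sum_{i=1}^r\sigma_iu_iv_i^\T$. Here $\sigma_1>\dots>\sigma_r>0$ are fixed, and $U=[u_i]$ and $V=[v_i]$ have orthonormal columns. The noise $Z$ is independent of $X$, with i.i.d.\ centered entries of variance $1/\sqrt{nm}$. Put $\rho=\gamma^{1/2}+\gamma^{-1/2}$ and, for $\sigma\ge1$,
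\[
\lambda(\sigma)=\rho+\sigma^2+\sigma^{-2},\qquad
\mathcal U(\sigma)=\sqrt{\frac{\sigma^2-\sigma^{-2}}{\sigma^2+\gamma^{-1/2}}},\qquad
\mathcal V(\sigma)=\sqrt{\frac{\sigma^2-\sigma^{-2}}{\sigma^2+\gamma^{1/2}}}.
\]

\begin{fact}[\cite{BN12}; see also Facts 1--2 of \cite{Rom}]\label{fact:spiked}
If $Z$ is Gaussian, Assumption \ref{ass} holds with $r_0=\#\{i:\sigma_i>1\}$, with $\lambda_i=\lambda(\sigma_i)$, and with the Marchenko--Pastur law
\begin{equation}\label{eq:MP}
d\mu(x)=\frac{\sqrt{4-(x-\rho)^2}}{2\pi x\sqrt{\gamma\wedge\gamma^{-1}}}\,dx,\qquad |x-\rho|\le2 .
\end{equation}
For $i\le r_0$ and $j\le r$, with a suitable common sign for $(a_i,b_i)$, almost surely
\[
\ip{u_j}{a_i}\to\mathcal U(\sigma_i)1_{\{i=j\}},\qquad \ip{v_j}{b_i}\to\mathcal V(\sigma_i)1_{\{i=j\}}.
\]
The same holds for any fixed entry distribution with a finite fourth moment, if $U$ and $V$ are independent and uniformly distributed.
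\end{fact}

\section{Main Results}\label{sec:main}

All the limits are expressed through one $k\times k$ matrix function. Let
\[
\phi(x)=x^{q-k+3/2}\,(1,x,\dots,x^{k-1})^\T,\qquad x\ge0 .
\]
A $k\times k$ matrix $M\succ0$ is \emph{admissible} at $z\in\RR$ if $1+(z-x)\phi(x)^\T M^{-1}\phi(x)>0$ for all $x\in\supp\mu$. For such $M$, set
\[
\Phi_z(M)=\frac1\alpha\int\frac{(z-x)\,\phi(x)\phi(x)^\T}{1+(z-x)\,\phi(x)^\T M^{-1}\phi(x)}\,d\mu(x).
\]
We call $M$ \emph{feasible} at $z$ if moreover $\Phi_z(M)\succeq M$. This is a convex constraint on $M$ (Section \ref{sec:noise}). Define
\begin{equation}\label{eq:edge}
z_+=\inf\{z:\text{some $M$ is feasible at $z$}\}.
\end{equation}

\begin{proposition}\label{prop:M}
We have $0<z_+<\lambda_+$, and the following hold.
\begin{enumerate}
\item For $z>z_+$ there is a largest feasible matrix $M(z)$ in the order $\preceq$. It solves $\Phi_z(M)=M$, is real-analytic with $M'(z)\succ0$, and has a limit $M(z_+)\succ0$ as $z\downarrow z_+$.
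\item Let $F(z,x)=\phi(x)^\T M(z)^{-1}\phi(x)$. There is a unique $\lambda_*>0$ with
\begin{equation}\label{eq:threshold}
(\lambda_*-z_+)F(z_+,\lambda_*)=1,
\end{equation}
and $\lambda_*\ge\lambda_+$. For $\lambda>\lambda_*$ there is a unique $\theta=\theta(\lambda)>z_+$ with
\[
(\lambda-\theta)F(\theta,\lambda)=1 .
\]
The map $\theta$ is an increasing bijection from $(\lambda_*,\infty)$ to $(z_+,\infty)$.
\item If $\mu$ is regular, then $\lambda_*>\lambda_+$, and the smallest eigenvalue of $M'(z)$ tends to infinity as $z\downarrow z_+$.
\end{enumerate}
\end{proposition}

The next three theorems hold almost surely under Assumption \ref{ass}.

\begin{theorem}[The bulk]\label{thm:bulk}
The empirical distribution of $\hat\sigma_1^2,\dots,\hat\sigma_{kd}^2$ converges weakly to a law $\nu$ with $\max\supp\nu=z_+$. It is determined by
\[
\int\frac{d\nu(t)}{z-t}=\frac1{k\alpha}\int\frac{F(z,x)}{1+(z-x)F(z,x)}\,d\mu(x),\qquad z>z_+ .
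\]
\end{theorem}

Call an index $i$ \emph{detectable} if $i\le r_0$ and $\lambda_i>\lambda_*$.

\begin{theorem}[The outliers]\label{thm:values}
If $i$ is detectable, then $\hat\sigma_i^2\to\theta(\lambda_i)$. For every other fixed $i$, $\hat\sigma_i^2\to z_+$.
\end{theorem}

For $\lambda>\lambda_*$, define
\[
\omega(\lambda)=\Big(1-\frac{\partial_zF(\theta(\lambda),\lambda)}{F(\theta(\lambda),\lambda)^2}\Big)^{-1}\in(0,1).
\]
If $\mu$ is regular, Proposition \ref{prop:M} shows that $\omega(\lambda)\to0$ as $\lambda\downarrow\lambda_*$.

\begin{theorem}[The singular vectors]\label{thm:vectors}
Let $u\in\RR^n$ and $v\in\RR^m$ have bounded norms, with $(Y,u,v)$ independent of $\Omega$.
\begin{enumerate}
\item If $i$ is detectable, and signs are chosen so that $\ip{a_i}{\hat u_i}\ge0$, then
\[
\ip{u}{\hat u_i}=\sqrt{\omega(\lambda_i)}\,\ip{u}{a_i}+o(1),\qquad
\ip{v}{\hat v_i}=\sqrt{\frac{\lambda_i\,\omega(\lambda_i)}{\theta(\lambda_i)}}\,\ip{v}{b_i}+o(1).
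\]
\item If $\mu$ is regular, then $\ip{u}{\hat u_i}\to0$ and $\ip{v}{\hat v_i}\to0$ for every other fixed $i$.
\end{enumerate}
\end{theorem}

Thus the algorithm multiplies each overlap of the exact SVD by a factor that depends on $Y$ only through its limiting spectrum.

\paragraph*{Power iterations.} For $k=1$ everything is scalar. Put $p=2q+1$. Then $M(z)$ is the largest root $M>\max\{0,\lambda_+^p(\lambda_+-z)\}$ of
\begin{equation}\label{eq:scalar}
\int\frac{x^p(z-x)}{M+x^p(z-x)}\,d\mu(x)=\alpha,
\end{equation}
and $z_+$ is the infimum of the $z$ for which such a root exists. The threshold, outlier and overlap factor satisfy
\begin{equation}\label{eq:scalar2}
\lambda_*^p(\lambda_*-z_+)=M(z_+),\qquad \lambda^p(\lambda-\theta)=M(\theta),\qquad \omega(\lambda)=\frac{\lambda^p}{\lambda^p+M'(\theta)} .
\end{equation}

\paragraph*{The spiked model.} The law \eqref{eq:MP} is regular, so $\lambda(\sigma_*)=\lambda_*$ defines a threshold $\sigma_*>1$. In particular, as long as $k\alpha<1$, no fixed number of iterations attains the threshold $1$ of the exact SVD.

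\begin{corollary}\label{cor:spiked}
In the spiked model, assume one of the following.
\begin{enumerate}
\item[(a)] $\Omega$ is Gaussian and independent of $(X,Z)$, and the conclusions of Fact \ref{fact:spiked} hold.
\item[(b)] $Z$ is Gaussian, and $\Omega$ is any rank-$d$ matrix independent of $(X,Z)$ such that the projection $\Pi$ onto its row space satisfies $V^\T\Pi V\to\beta I_r$ almost surely.
\end{enumerate}
If $\sigma_i>\sigma_*$, then almost surely $\hat\sigma_i^2\to\theta(\lambda_i)$ and, for a suitable common sign and all $j\le r$,
\[
\ip{u_j}{\hat u_i}\to\sqrt{\omega(\lambda_i)}\;\mathcal U(\sigma_i)1_{\{i=j\}},\qquad
\ip{v_j}{\hat v_i}\to\sqrt{\frac{\lambda_i\,\omega(\lambda_i)}{\theta(\lambda_i)}}\;\mathcal V(\sigma_i)1_{\{i=j\}} .
\]
For every other fixed $i$, $\hat\sigma_i^2\to z_+$ and all these overlaps tend to zero.
\end{corollary}

Case (b) is the setting of \cite{Rom}, so the corollary with $q=0$ proves its Conjecture 1.

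\section{Discussion}\label{sec:discussion}

The algorithm is most useful when the sketch is small, and the formulas then simplify. Let $p_k$ be the monic orthogonal polynomial of degree $k$ for the measure $x^{2(q-k)+3}d\mu$, and let $z_0$ be its largest zero. Define
\[
\psi(x)=x^{q-k+3/2}\frac{p_k(x)}{x-z_0},\qquad \mm_0=\int\psi^2d\mu,\qquad \mm_2=\int(x-z_0)^2\psi^4d\mu,
\]
\[
A_z=\int(z-x)\phi\phi^\T d\mu,\qquad \chi(z)=1/(A_z^{-1})_{kk}\quad(z>z_0).
\]
The function $\chi$ increases from $0$ to $\infty$, and $\chi'$ has a positive limit $\chi'(\infty)$; see Appendix \ref{app:small}. For $k=1$, writing $\mu_j=\int x^jd\mu$, we have $\chi(z)=\mu_{2q+1}z-\mu_{2q+2}$.

\begin{proposition}\label{prop:small}
As $\alpha\to0$ with $\mu,q,k$ fixed,
\[
z_+-z_0\sim 2\sqrt{\mm_2\alpha}/\mm_0,\qquad \lambda_*\sim(\mm_2/\alpha)^{1/(4q+4)} .
\]
In the spiked model, $\sigma_*\sim(\mm_2/\alpha)^{1/(8q+8)}$.
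\end{proposition}

For example, let $\gamma=1$. Without iteration we recover $\sigma_*\sim(2/\beta)^{1/8}$ from \cite{Rom}. One power iteration gives $(62.48/\beta)^{1/16}$, and one block Krylov iteration gives $(10/\beta)^{1/16}$.

Proposition \ref{prop:small} takes $n\to\infty$ first. The next theorem shows that the same threshold holds however slowly $d$ diverges. It also identifies the two scales for estimation. Let $z_{0,n}$ be defined like $z_0$, with $N^{-1}\sum_{j\ge2}\delta_{\ell_j}$ in place of $\mu$.

\begin{theorem}[Sublinear sketches]\label{thm:sublinear}
Let $d\to\infty$ and $\alpha_n=d/N\to0$. Suppose that almost surely $\ell_2=O(1)$ and $N^{-1}\sum_j\delta_{\ell_j}$ converges weakly to an atomless law $\mu$. Fix $\tau\in(0,\infty)$. The following limits hold in probability.
\begin{enumerate}
\item If $\sqrt{\alpha_n/\mm_2}\;\ell_1^{2q+2}\to\tau$, then
\[
\frac{\mm_0(\hat\sigma_2^2-z_{0,n})}{\sqrt{\mm_2\alpha_n}}\to2,\qquad
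\frac{\mm_0(\hat\sigma_1^2-z_{0,n})}{\sqrt{\mm_2\alpha_n}}\to\begin{cases}\tau+1/\tau,&\tau>1,\\ 2,&\tau\le1.\end{cases}
\]
\item If $\alpha_n\ell_1^{2q+2}\to\tau$, then $\hat\sigma_1^2\to t=\chi^{-1}(\tau)$, $\ip{b_1}{\hat v_1}^2\to\tau/(t\chi'(t))$ and $\ip{a_1}{\hat u_1}\to0$.
\item If $\alpha_n\ell_1^{2q+1}\to\tau$, then $\ip{a_1}{\hat u_1}^2\to\tau/(\tau+\chi'(\infty))$.
\end{enumerate}
\end{theorem}

For a single spike of strength $\sigma\to\infty$ in noise of bounded norm, $\ell_1\sim\sigma^2$ and $(a_1,b_1)$ approaches $\pm(u_1,v_1)$. The three parts therefore correspond to $\sigma\asymp\beta^{-1/(8q+8)}$, $\beta^{-1/(4q+4)}$ and $\beta^{-1/(4q+2)}$, with $\beta=d/m$. For $q=0$, the last two scales for the overlaps were observed numerically in \cite{Rom}.

Our results keep $q$ fixed and assume exact arithmetic. They do not cover a non-Gaussian sketch combined with non-Gaussian noise.

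\section{Optimal Shrinkage}\label{sec:shrink}

In the setting of Corollary \ref{cor:spiked}, consider estimators $\sum_{i\le K}s_i\hat u_i\hat v_i^\T$ of $X$, with $K$ fixed. The Frobenius loss is minimized by the oracle weights $s_i=\hat u_i^\T X\hat v_i$. Define $\Upsilon(y)=0$ for $y^2\le z_+$, and otherwise
\begin{equation}\label{eq:shrinker}
\Upsilon(y)=\frac{(\sigma^2-\sigma^{-2})\,\omega(\lambda(\sigma))}{y},\qquad\text{where $\sigma>\sigma_*$ solves }\theta(\lambda(\sigma))=y^2 .
\end{equation}
This function is continuous. Since $\sigma\,\mathcal U\mathcal V=(\sigma^2-\sigma^{-2})/\sqrt{\lambda(\sigma)}$, Corollary \ref{cor:spiked} gives $\Upsilon(\hat\sigma_i)-\hat u_i^\T X\hat v_i\to0$ for every fixed $i$. Hence $\Upsilon$ attains the oracle loss asymptotically. This extends the shrinker of \cite{Rom} to all $q$ and $k$, against an oracle that may also use undetectable components.

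For $q=0$ everything has a closed form. Put
\[
\delta=\beta\sqrt\gamma,\qquad \eta=\rho-\delta,\qquad h(\sigma)=\frac{\delta\sigma^2(\sigma^2+\eta)}{1+\delta\sigma^2},\qquad z_-=\rho-2\sqrt{\delta\eta}.
\]

\begin{theorem}\label{thm:q0}
Let $q=0$ and let $\mu$ be given by \eqref{eq:MP}. Then $z_+=\rho+2\sqrt{\delta\eta}$ and $h(\sigma_*)=\sqrt{\delta\eta}$. For $\sigma>\sigma_*$ and $h=h(\sigma)$,
\[
\theta(\lambda(\sigma))=\rho+h+\frac{\delta\eta}h,\qquad \omega(\lambda(\sigma))=\frac{h-\delta\eta/h}{\sigma^2-\sigma^{-2}} .
\]
Consequently $\Upsilon(y)=y^{-1}\sqrt{(y^2-z_+)(y^2-z_-)}$ for $y^2>z_+$.
\end{theorem}

The values of $z_+$, $\sigma_*$ and $\theta$ are those of \cite{Rom}. The formula for $\omega$ makes explicit the overlaps that were described there by a $6\times6$ linear system. The formula for $\Upsilon$ is Conjecture 2 of \cite{Rom}.

\section{Proofs}\label{sec:proofs}

\paragraph*{Notation.} We condition on $Y$ and on the test vectors, and treat them as deterministic. The letters $c,C$ denote positive constants, and ``eventually'' means almost surely for all large $n$. The Cauchy transform of a measure $\kappa$ is $\int d\kappa(t)/(z-t)$. For measures of bounded mass on a fixed compact interval, weak convergence is equivalent to convergence of this transform at all large rational $z$. For a $kd\times kd$ matrix $T$ with $d\times d$ blocks $T_{ab}$, let $\mathsf t(T)=(d^{-1}\tr T_{ab})_{a,b\le k}$. The map $\mathsf t$ preserves positive semidefiniteness.

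Since $\mu$ has no atoms, a nonzero polynomial is nonzero $\mu$-almost everywhere. By compactness, uniformly for $z$ in a bounded set,
\begin{equation}\label{eq:coercive}
\int(z-x)^2(\phi^\T\Delta\phi)\,\phi\phi^\T d\mu\succeq c\|\Delta\|I\qquad\text{for all }\Delta\succeq0 .
\end{equation}

\paragraph*{Reduction to a sum of independent matrices.} The vectors $g_j=\Omega b_j$ are i.i.d.\ $\mathcal N(0,I_d/d)$. In the basis $(a_j)$, the matrix \eqref{eq:alg} is the $N\times kd$ matrix $W$ with rows $w_j=\phi(\ell_j)\otimes g_j$. Put $L=\diag(\ell_j)$ and
\[
B=W^\T W,\qquad H(z)=W^\T(z-L)W=\sum_j(z-\ell_j)w_jw_j^\T .
\]
When $B\succ0$, the $\hat\sigma_i^2$ are the eigenvalues of the pencil $(W^\T LW,B)$, and $\hat u_i=Wy_i$ for its $B$-orthonormal eigenvectors $y_i$. Therefore
\begin{equation}\label{eq:pencil}
H(z)^{-1}=\sum_i\frac{y_iy_i^\T}{z-\hat\sigma_i^2},\qquad R(z):=WH(z)^{-1}W^\T=\sum_i\frac{\hat u_i\hat u_i^\T}{z-\hat\sigma_i^2},
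\end{equation}
and $\#\{i:\hat\sigma_i^2>z\}$ is the number of negative eigenvalues of $H(z)$.

The following two lemmas are proved in Appendix \ref{app:lemmas}.

\begin{lemma}\label{lem:cond}
Let $f\ge0$ be continuous and positive $\mu$-almost everywhere. There are $c,\eps>0$ such that, for large $n$ and each deterministic set $\mathcal J$ of at least $(1-\eps)N$ indices, with probability at least $1-e^{-cN}$,
\[
cI\preceq\sum_{j\in\mathcal J}f(\ell_j)w_jw_j^\T\preceq c^{-1}I .
\]
\end{lemma}

\begin{lemma}\label{lem:res}
Fix $z>z_1:=1+\lim\ell_1$. Let $S_n=\mathsf t(H(z)^{-1})$, $F_n(x)=\phi(x)^\T S_n\phi(x)$ and $D_n(x)=1+(z-x)F_n(x)$. Almost surely,
\[
S_n\cdot\frac1d\sum_j\frac{(z-\ell_j)\phi(\ell_j)\phi(\ell_j)^\T}{D_n(\ell_j)}\to I_k,\qquad
\max_j\Big|R_{jj}(z)-\frac{F_n(\ell_j)}{D_n(\ell_j)}\Big|\to0 .
\]
Moreover, $\sum_{i\ne j}s_is_jR_{ij}(z)\to0$ almost surely for deterministic $s\in\RR^N$ of bounded norm.
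\end{lemma}

\subsection{The bulk and the pure-noise spectrum}\label{sec:noise}

For $x>0$, the quantity
\[
t=1/(\phi^\T M^{-1}\phi)=\min\{\xi^\T M\xi:\ip{\xi}{\phi}=1\}
\]
is concave and nondecreasing in $M$. Admissibility means $t>x-z$. On that range the scalar factor $(z-x)t/(z-x+t)$ in $\Phi_z$ is concave and nondecreasing in $t$. Hence the admissible set is convex and upward closed, and $\Phi_z$ is concave on it. Admissibility is also an open condition, and it is preserved when $z$ increases.

Write $D=1+(z-x)\phi^\T M^{-1}\phi$. The derivatives of $\Phi$ in $M$ and in $z$ are
\[
\cL\Delta=\frac1\alpha\int\frac{(z-x)^2\,\phi^\T M^{-1}\Delta M^{-1}\phi}{D^2}\,\phi\phi^\T d\mu,\qquad
\partial_z\Phi=\frac1\alpha\int\frac{\phi\phi^\T}{D^2}\,d\mu\succ0 .
\]
A \emph{solution} is an admissible $M$ with $\Phi_z(M)=M$. Call it \emph{stable} if $\cL\Delta\prec\Delta$ for some $\Delta\succeq0$. The map $\cL$ preserves positive semidefiniteness. So in the stable case $\Delta\succ0$, the powers $\cL^j$ decay geometrically, and $(1-\cL)^{-1}=\sum_j\cL^j$ also preserves positive semidefiniteness.

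\begin{lemma}\label{lem:stable}
Let $M$ be a solution at $z$.
\begin{enumerate}
\item[(a)] If $M$ is stable, then $M\succeq\tilde M$ for every $\tilde M$ feasible at $z$.
\item[(b)] If some $\tilde M\preceq M$ is feasible at a point $\tilde z<z$, then $M$ is stable.
\item[(c)] A differentiable family of solutions with $M'(z)\succeq0$ consists of stable solutions.
\end{enumerate}
\end{lemma}

\begin{proof}
Concavity gives $\Phi_z(\tilde M)\preceq M-\cL(M-\tilde M)$. In (a) the left side is $\succeq\tilde M$, so $(1-\cL)(M-\tilde M)\succeq0$, and we apply $(1-\cL)^{-1}$. In (b) the left side is $\succ\tilde M$, so we may take $\Delta=M-\tilde M$. For (c), differentiate the equation:
\begin{equation}\label{eq:derivative}
M'=\cL M'+\partial_z\Phi\succ\cL M' .\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:M} and Theorem \ref{thm:bulk}]
\emph{Step 1: convergence.} By \eqref{eq:pencil}, $S_n$ is the Cauchy transform of the positive matrix-valued measure $\Sigma_n=\sum_i\mathsf t(y_iy_i^\T)\delta_{\hat\sigma_i^2}$. By Lemma \ref{lem:cond}, eventually $c\le\|y_i\|^2\le C$, and the total mass $\mathsf t(B^{-1})$ lies between $cI$ and $CI$.

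Let $\Sigma$ be a subsequential limit, $S$ its Cauchy transform and $e=\max\supp\Sigma$. On $(e,\infty)$ we have $S\succ0$ and $S'\prec0$. So $M=S^{-1}$ is analytic there, with $M'\succ0$. By Lemma \ref{lem:res}, $M(z)$ is a solution for rational $z>z_1$, hence for all $z>z_1$. By Lemma \ref{lem:stable}(c) and (a), it is the largest feasible matrix there. This determines $\Sigma$. Thus $\Sigma$ is deterministic and $\Sigma_n\to\Sigma$ almost surely.

From now on, write $F(z,x)=\phi(x)^\T S(z)\phi(x)$ and $D(z,x)=1+(z-x)F(z,x)$. Suppose $\ell_{j_n}\to x$ along a subsequence. By Lemma \ref{lem:res}, the measures $\sum_i\ip{a_{j_n}}{\hat u_i}^2\delta_{\hat\sigma_i^2}$ converge along it to a sub-probability measure $\kappa_x$ with
\begin{equation}\label{eq:kappa}
\int\frac{d\kappa_x(t)}{z-t}=\frac{F(z,x)}{D(z,x)},\qquad z>z_1 .
\end{equation}
This defines $\kappa_x$ for every limit point $x$ of the eigenvalues, and $\kappa_x$ is weakly continuous in $x$. Taking the trace of $R(z)$ shows that the empirical distribution of the $\hat\sigma_i^2$ converges to $\nu=(k\alpha)^{-1}\int\kappa_x\,d\mu(x)$. Since $c\nu\le\tr\Sigma\le C\nu$, we have $\max\supp\nu=e$.

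\emph{Step 2: continuation to $z>e$.} We have $\kappa_x((e,\infty))=0$ for $\mu$-almost every $x$, and by continuity for all $x\in\supp\mu$. For these $x$, the identity $F=D\int d\kappa_x(t)/(z-t)$ extends analytically to $z>e$. Now $F>0$ when $x>0$, and $D=1$ when $x=0$. Hence $D>0$, that is, $M(z)$ is admissible for all $z>e$. By analyticity it is a solution there. By Lemma \ref{lem:stable} it is the largest feasible matrix. In particular $z_+\le e$.

Lemma \ref{lem:cond} with $f(x)=x$ gives $e>0$. With $f(x)=\max(\lambda_+-x,0)$, it shows that for small $\eps>0$, eventually
\[
\sum_{j>r_0}(\lambda_+-\eps-\ell_j)w_jw_j^\T\succeq cI-(\eps+o(1))B\succ0 .
\]
So at most $r_0$ of the $\hat\sigma_i^2$ exceed $\lambda_+-\eps$, and $e<\lambda_+$.

Choose $k$ distinct points $x>e$ in $\supp\mu$. Their vectors $\phi(x)$ form a basis of $\RR^k$, and admissibility gives $\phi(x)^\T S(z)\phi(x)<1/(x-z)$ for $z$ near $e$. So the monotone limit $S(e)=\lim_{z\downarrow e}S(z)$ is finite, and $M(e)=S(e)^{-1}\succ0$.

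\emph{Step 3: $e=z_+$.} We first show that
\begin{equation}\label{eq:unstable}
M(e)\text{ is not a stable solution at }e .
\end{equation}
Otherwise $1-\cL$ is invertible. The analytic implicit function theorem then extends $S$ holomorphically to a disc around $e$, with real values on the real axis. By Stieltjes inversion $e\notin\supp\Sigma$, a contradiction.

Suppose now that $\tilde M$ is feasible at some $\tilde z<e$. It is then feasible at all larger $z$, so $M(z)\succeq\tilde M$ for $z>e$, and $M(e)\succeq\tilde M$. Hence $M(e)$ is admissible at $e$, and it is a solution by continuity. It is stable by Lemma \ref{lem:stable}(b), contradicting \eqref{eq:unstable}. Thus $e=z_+$. This proves Theorem \ref{thm:bulk} and part 1 of the proposition.

\emph{Step 4: monotonicity in $x$.} Fix $z>z_+$. Put $d\tilde\mu=x^{2(q-k)+3}d\mu/(\alpha D)$ and $\mathcal I(f)=\int(z-x)f\,d\tilde\mu$. The equation $M=\Phi_z(M)$ says that $M(z)$ is the Gram matrix of $1,x,\dots,x^{k-1}$ for the form $\mathcal I(fg)$. This form is therefore positive definite on polynomials of degree less than $k$. If $\pi_0,\dots,\pi_{k-1}$ are its orthonormal polynomials, then
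\[
F(z,x)=x^{2(q-k)+3}\sum_{i<k}\pi_i(x)^2 .
\]
Let $\zeta\in\mathbb C$ be a zero of $\pi_i$, and write $\pi_i=(x-\zeta)f$. The relation $\mathcal I(\pi_i\bar f)=0$ gives
\[
(z-\zeta)\,\mathcal I(|f|^2)=\int(z-x)^2|f|^2d\tilde\mu>0 .
\]
So $\zeta$ is real and less than $z$. Hence $F(z,\cdot)$ is nondecreasing on $[z,\infty)$. By continuity the same holds for $z=z_+$.

It follows that on $\{z_+\le z<x\}$, the function $(x-z)F(z,x)$ is strictly increasing and unbounded in $x$, and strictly decreasing in $z$. It is nonpositive for $x\le z$. This gives part 2, where $\lambda_*\ge\lambda_+$ because $D(z_+,\lambda_+)\ge0$. It also shows that for $z>z_+$,
\begin{equation}\label{eq:sign}
D(z,x)>0\ \text{ if }0\le x\le\lambda_*,\qquad \operatorname{sign}D(z,x)=\operatorname{sign}(z-\theta(x))\ \text{ if }x>\lambda_* .
\end{equation}

\emph{Step 5: the regular case.} For $z\in(z_+,z_++1]$ we have $cI\preceq S(z)\preceq CI$, and $0<D\le C$ on $\supp\mu$. By \eqref{eq:derivative} and \eqref{eq:coercive},
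\begin{equation}\label{eq:flat}
M'\succeq\cL M'\succeq c\|M'\|I .
\end{equation}
Applying $\cL$ to the outer inequality gives $c\|M'\|\,\cL I\preceq\cL M'\preceq\|M'\|I$. Therefore
\[
\int\frac{(z-x)^2\|\phi(x)\|^4}{D(z,x)^2}\,d\mu(x)\le C .
\]
By Fatou's lemma this holds at $z=z_+$ too. If $\lambda_*=\lambda_+$, then $0\le D(z_+,x)\le C(\lambda_+-x)$ on $\supp\mu$. Since $z_+<\lambda_+$, the last bound would then contradict regularity. So $\lambda_*>\lambda_+$, and $M(z_+)$ is admissible, hence a solution.

If $M'(z)$ stayed bounded along some sequence $z\downarrow z_+$, a limit point $\Delta\succeq0$ would satisfy $\Delta=\cL\Delta+\partial_z\Phi$ at $z_+$. This contradicts \eqref{eq:unstable}. So $\|M'(z)\|\to\infty$, and \eqref{eq:flat} completes part 3.
\end{proof}

Next we show that the bulk alone creates no outliers. We use the following known result.

\begin{fact}[{\cite[Section 4]{FSW}; see \cite[Proposition 7.3]{Male} for matrix coefficients}]\label{fact:strong}
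Let $G$ be a normalized GOE matrix, and let $D_1,D_2$ be deterministic real symmetric matrices of the same size. Suppose $(D_1,D_2)$ converges strongly: the normalized trace and the norm of every noncommutative polynomial converge to their values in a $C^*$-probability space with a faithful trace. Then $(G,D_1,D_2)$ almost surely converges strongly. In particular, the eigenvalue distribution of any self-adjoint polynomial in $(G,D_1,D_2)$ with $k\times k$ matrix coefficients has a limit, and the smallest eigenvalue tends to the left endpoint of its support.
\end{fact}

Choose $\eps_n\to0$ so slowly that $J=\{j:\operatorname{dist}(\ell_j,\supp\mu)>\eps_n\}$ has $o(N)$ elements. Let $B_0$ and $H_0(z)$ be the sums defining $B$ and $H(z)$, restricted to $j\notin J$.

\begin{lemma}\label{lem:noout}
For each $z>z_+$, eventually $H_0(z)\succeq cI$. Also, $\mathsf t(H_0(z)^{-1})\to S(z)$ almost surely.
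\end{lemma}

\begin{proof}
Replacing $\ell_j$ by $0$ for $j\in J$ gives an input that satisfies Assumption \ref{ass} with the same $\mu$. By Theorem \ref{thm:bulk}, all but $o(N)$ eigenvalues of its pencil lie below $(z+z_+)/2$. Since $B_0\succeq cI$, all but $o(N)$ eigenvalues of $H_0(z)$ exceed a positive constant.

Let $N_1=N-|J|+d$, $D_1=\diag(\ell_j)_{j\notin J}\oplus0_d$ and $D_2=0\oplus I_d$. These diagonal matrices converge strongly, because their joint spectrum converges in Hausdorff distance to the support of their limiting joint distribution. Realize the vectors $\sqrt{d/N_1}\,g_j$, $j\notin J$, as the off-diagonal block of a GOE matrix $G$ of size $N_1$. Each $f_{ab}(x)=(z-x)\phi_a(x)\phi_b(x)$ is a polynomial that vanishes at $0$. So, up to a permutation of coordinates,
\[
\big[D_2Gf_{ab}(D_1)GD_2\big]_{a,b\le k}+I_k\otimes(I-D_2)=\frac d{N_1}H_0(z)\oplus I .
\]
By the first paragraph, the limiting eigenvalue distribution of this matrix is supported in some $[c,\infty)$. Fact \ref{fact:strong} now gives the first claim. That claim holds at every point of $(z_+,z)$ as well, so the pencil eventually has no eigenvalue near or above $z$. The second claim then follows from the weak convergence in Step 1.
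\end{proof}

\subsection{The outlying singular values}

\begin{proof}[Proof of Theorem \ref{thm:values}]
Fix $z>z_+$, different from $\theta(\lambda_i)$ for every detectable $i$. Let $W_J$ and $L_J$ be the parts of $W$ and $L$ indexed by $J$, and put $K=W_JH_0(z)^{-1}W_J^\T$. We have $H(z)=H_0(z)+W_J^\T(z-L_J)W_J$ with $H_0(z)\succ0$. So $H(z)$ has as many negative eigenvalues as
\begin{equation}\label{eq:smallmatrix}
I+K^{1/2}(z-L_J)K^{1/2}.
\end{equation}

For a unit vector $s\in\RR^J$, the vector $W_J^\T s$ is centered Gaussian and independent of $H_0$, with covariance $\sum_js_j^2\phi(\ell_j)\phi(\ell_j)^\T\otimes I_d/d$. By Lemma \ref{lem:noout}, the mean of $s^\T Ks$ given $H_0$ is $\sum_js_j^2F(z,\ell_j)+o(1)$, uniformly in $s$. By the Hanson--Wright inequality \cite{Ver}, a deviation of size $\eps\le1$ has probability at most $2e^{-c\eps^2d}$. A union bound over a $1/4$-net of size $9^{|J|}=e^{o(d)}$ gives
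\[
\|K-\diag(F(z,\ell_j))_{j\in J}\|\to0\quad\text{almost surely}.
\]
So \eqref{eq:smallmatrix} is within $o(1)$ of $\diag(D(z,\ell_j))_{j\in J}$ in norm. By \eqref{eq:sign}, these diagonal entries stay away from zero. They are negative exactly for the detectable $i$ with $\theta(\lambda_i)>z$. This determines $\#\{i:\hat\sigma_i^2>z\}$ eventually, for a countable dense set of $z>z_+$. Finally, Theorem \ref{thm:bulk} gives $\liminf\hat\sigma_i^2\ge z_+$ for every fixed $i$.
\end{proof}

\subsection{The singular vectors}

\begin{proof}[Proof of Theorem \ref{thm:vectors}]
Consider the spectral measures
\[
\varrho_n=\sum_j\ip{u}{a_j}^2\delta_{\ell_j},\qquad \hat\varrho_n=\sum_i\ip{u}{\hat u_i}^2\delta_{\hat\sigma_i^2}.
\]
It suffices to work along a subsequence on which $\varrho_n$ has a weak limit $\varrho$. By Lemma \ref{lem:res} and \eqref{eq:kappa}, we then have $\hat\varrho_n\to\hat\varrho=\int\kappa_x\,d\varrho(x)$.

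The right side of \eqref{eq:kappa} is meromorphic off $[0,z_+]$ and real on the real axis. By \eqref{eq:sign} and Stieltjes inversion, $\kappa_x$ has no mass on $(z_+,\infty)$ if $x\le\lambda_*$. If $x>\lambda_*$, its only mass there is an atom at $\theta(x)$. Since $x-\theta(x)=1/F$ at that point, the atom has size
\[
\frac F{\partial_zD}=\frac{F}{F-\partial_zF/F}=\omega(x).
\]
Let $i$ be detectable. By Theorem \ref{thm:values}, $\hat\sigma_i^2$ is the only squared singular value near $\theta(\lambda_i)$. Hence $\ip{u}{\hat u_i}^2=\omega(\lambda_i)\ip{u}{a_i}^2+o(1)$. Applying this to $a_i$ and to $u-\ip{u}{a_i}a_i$ gives the first formula of part 1.

Now let $\mu$ be regular. Since $\kappa_x$ has no mass immediately to the right of $z_+$,
\[
\kappa_x(\{z_+\})=\lim_{z\downarrow z_+}\frac{(z-z_+)F(z,x)}{D(z,x)} .
\]
For $x\ne\lambda_*$ the limit is zero, because $D(z_+,x)\ne0$. For $x=\lambda_*$ we have $D(z_+,x)=0$, and Proposition \ref{prop:M}(3) gives
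\[
\partial_zD=F+(x-z)\,\phi^\T M^{-1}M'M^{-1}\phi\to\infty .
\]
So the limit is again zero, and $\hat\varrho$ has no atom at $z_+$. If $i$ is not detectable, then $\hat\sigma_i^2\to z_+$, and so
\[
\limsup\ip{u}{\hat u_i}^2\le\inf_{\eps>0}\hat\varrho([z_+-\eps,z_++\eps])=0 .
\]

For the right singular vectors, $\ip{v}{\hat v_i}=\ip{Yv}{\hat u_i}/\hat\sigma_i$ and $\ip{Yv}{a_i}=\sqrt{\ell_i}\ip{v}{b_i}$. Apply the preceding results to $u=Yv$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:spiked}]
Case (a) follows from Fact \ref{fact:spiked} and Theorems \ref{thm:values}--\ref{thm:vectors}. We reduce (b) to (a).

Let $\Omega'$ be an independent Gaussian sketch, with row space projection $\Pi'$. Then also $V^\T\Pi'V\to\beta I_r$. The matrices $\Pi V/\sqrt\beta$ and $(I-\Pi)V/\sqrt{1-\beta}$ are within $o(1)$ of orthonormal frames in the range and the kernel of $\Pi$, and likewise for $\Pi'$. Choose an orthogonal matrix $O$, depending only on $(V,\Omega,\Omega')$, that maps the range of $\Pi'$ onto that of $\Pi$ and the two frames of $\Pi'$ to those of $\Pi$. Then $\|OV-V\|\to0$.

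The matrix $ZO$ has the law of $Z$ and is independent of $(X,\Omega')$. So case (a) applies to $Y'=X+ZO$ with sketch $\Omega'$, and $\|YO-Y'\|\to0$. The pairs $(YO,\Omega')$ and $(Y,\Omega)$ produce the same projection $\mathcal P$. The matrices \eqref{eq:alg} for $(YO,\Omega')$ and $(Y',\Omega')$ differ by $o(1)$ in norm, and the second has singular values bounded below by Lemma \ref{lem:cond}. Hence their range projections differ by $o(1)$, and $\|\hat YO-\hat Y'\|\to0$.

A perturbation of norm $o(1)$ preserves the limits of the singular values, the overlaps of isolated singular vectors, and the weak limits of spectral measures. In the last proof, the overlaps of undetectable indices vanished because those weak limits have no atom at $z_+$. Since $\|O^\T V-V\|\to0$, all the conclusions pass from $\hat Y'$ to $\hat Y$.
\end{proof}

\appendix

\section{Proofs of Lemmas \ref{lem:cond} and \ref{lem:res}}\label{app:lemmas}

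\begin{proof}[Proof of Lemma \ref{lem:cond}]
Let $W_f$ have rows $\sqrt{f(\ell_j)}\,w_j$, $j\in\mathcal J$. Outside an event of exponentially small probability, $\|[g_1,\dots,g_N]\|\le C$ and hence $\|W_f\|\le C_1$.

Choose $\eps>0$ with $k\alpha<1-3\eps$. For each $\Gamma\succeq0$ of trace one, $f\,\phi^\T\Gamma\phi>0$ $\mu$-almost everywhere. By weak convergence and compactness of the set of such $\Gamma$, there is $c_1>0$ with the following property. For large $n$ and every such $\Gamma$, at least $(1-2\eps)N$ indices $j\in\mathcal J$ satisfy $f(\ell_j)\phi(\ell_j)^\T\Gamma\phi(\ell_j)\ge c_1$.

Let $y\in\RR^{kd}$ be a unit vector, and let $\Gamma$ be the Gram matrix of its $k$ blocks. The entries of $W_fy$ are independent centered Gaussians with variances $f(\ell_j)\phi(\ell_j)^\T\Gamma\phi(\ell_j)/d$. Bounding the joint density of those with variance at least $c_1/d$ gives, for small $t$,
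\[
\Pr(\|W_fy\|\le2t)\le(Ct)^{(1-2\eps)N}.
\]
The unit sphere has a $(t/C_1)$-net with at most $(3C_1/t)^{kd}$ points, and $kd\le(1-3\eps)N$. For a small constant $t$, a union bound shows that $\|W_fy\|\ge t$ for all unit $y$, outside an event of exponentially small probability.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:res}]
Let $H=H(z)$, and let $H^{(j)}$ be $H$ without its $j$th term. All estimates below hold simultaneously for all indices, outside events of summable probability. By Lemma \ref{lem:cond}, $H\succeq H^{(j)}\succeq cI$. The difference of the two inverses has rank at most one, so $\mathsf t((H^{(j)})^{-1})=S_n+O(1/d)$. Since $g_j$ is independent of $H^{(j)}$, the Hanson--Wright inequality gives
\[
g_j^\T\big((H^{(j)})^{-1}\big)_{ab}\,g_j=(S_n)_{ab}+O(n^{-1/3}).
\]
By the Sherman--Morrison formula,
\begin{equation}\label{eq:SM}
H^{-1}w_j=\frac{(H^{(j)})^{-1}w_j}{1+(z-\ell_j)\,w_j^\T(H^{(j)})^{-1}w_j}.
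\end{equation}
The denominator is at least $1$ and equals $D_n(\ell_j)+O(n^{-1/3})$. Multiplying \eqref{eq:SM} by $w_j^\T$ gives the claim for $R_{jj}$. Inserting \eqref{eq:SM} into $I=\sum_j(z-\ell_j)H^{-1}w_jw_j^\T$ and applying $\mathsf t$ gives the first claim.

For $i\ne j$, the vector $(H^{(j)})^{-1}w_i$ is bounded and independent of $w_j$. So \eqref{eq:SM} gives $|R_{ij}|\le n^{-1/3}$. Now multiply each $g_j$ by an independent random sign $\epsilon_j$. This preserves the joint law of the $g_j$, leaves $H$ unchanged, and replaces $R_{ij}$ by $\epsilon_i\epsilon_jR_{ij}$. The matrix $(s_is_jR_{ij})_{i\ne j}$ has Frobenius norm $O(n^{-1/3})$. By the Hanson--Wright inequality in the signs, $\Pr(|\sum_{i\ne j}s_is_jR_{ij}|>\eps)$ is summable for each $\eps>0$.
\end{proof}

\section{Proof of Proposition \ref{prop:small}}\label{app:small}

For $\xi\in\RR^k$, write $\ip{\xi}{\phi(x)}=x^{q-k+3/2}f(x)$. Then $A_z\xi=0$ exactly when $(z-x)f$ is orthogonal to all polynomials of degree less than $k$, that is, when it is a multiple of $p_k$. Also $A':=\partial_zA_z=\int\phi\phi^\T d\mu\succ0$. So $A_z\succ0$ exactly when $z>z_0$. The matrix $A_{z_0}\succeq0$ has a one-dimensional kernel, spanned by the vector $\xi$ with $\ip{\xi}{\phi}=\psi$. We have $\xi_k=1$ and
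\[
A_z^{-1}=\frac{\xi\xi^\T}{\mm_0(z-z_0)}+O(1)\qquad(z\downarrow z_0).
\]
It follows that $\chi(z_0+)=0$. From $\partial_zA_z^{-1}=-A_z^{-1}A'A_z^{-1}$ we get $\chi'>0$ and $\chi'(\infty)=1/((A')^{-1})_{kk}$.

For admissible $M=S^{-1}$,
\[
\alpha\Phi_z(M)=A_z-E,\qquad E=\int\frac{(z-x)^2\,\phi^\T S\phi}{1+(z-x)\phi^\T S\phi}\,\phi\phi^\T d\mu\succeq0 .
\]
Write $z=z_0+\zeta\sqrt\alpha$. First fix $\zeta>2\sqrt{\mm_2}/\mm_0$ and try $M=A_z/(2\alpha)$. Then $S=2\sqrt\alpha\,\xi\xi^\T/(\zeta\mm_0)+O(\alpha)$, so $M$ is admissible for small $\alpha$. The matrix $\alpha(\Phi_z(M)-M)=A_z/2-E$ equals $A_{z_0}/2+O(\sqrt\alpha)$, and its quadratic form at $\xi$ is
\[
\sqrt\alpha\Big(\frac{\zeta\mm_0}2-\frac{2\mm_2}{\zeta\mm_0}\Big)+O(\alpha).
\]
The bracket is positive. Taking a Schur complement, we see that the matrix is positive definite for small $\alpha$. Hence
\begin{equation}\label{eq:upper}
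z_+\le z_0+(2\sqrt{\mm_2}/\mm_0+o(1))\sqrt\alpha .
\end{equation}

Next let $z\in(z_+,z_++\alpha]$ and $S=M(z)^{-1}$. All estimates below are uniform in this $z$. The equation for $M(z)$ reads
\begin{equation}\label{eq:smalleq}
S(A_z-E)=\alpha I .
\end{equation}
So $A_z\succ E\succeq0$, and by \eqref{eq:upper} we have $0<\zeta=O(1)$. By \eqref{eq:coercive},
\[
\frac{c\|S\|}{1+\|S\|}\le\xi^\T E\xi\le\xi^\T A_z\xi=\zeta\mm_0\sqrt\alpha .
\]
Thus $S$ and $E$ are $O(\sqrt\alpha)$, and \eqref{eq:smalleq} gives $SA_{z_0}=O(\alpha)$. Hence $S=s\sqrt\alpha\,\xi\xi^\T+O(\alpha)$ with $0\le s=O(1)$. Applying \eqref{eq:smalleq} to $\xi$ now gives
\[
s(\zeta\mm_0-s\mm_2)=1+O(\sqrt\alpha).
\]
Together with \eqref{eq:upper}, this yields $(1-s\sqrt{\mm_2})^2\le o(1)$. So $s\to\mm_2^{-1/2}$ and $\zeta\to2\sqrt{\mm_2}/\mm_0$.

Letting $z\downarrow z_+$, we obtain the claim for $z_+$ and also $M(z_+)^{-1}=\sqrt{\alpha/\mm_2}\,(\xi\xi^\T+o(1))$. By \eqref{eq:threshold}, $\lambda_*\to\infty$, and then $\sqrt{\alpha/\mm_2}\,\lambda_*^{2q+2}\to1$. \qed

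\section{Proof of Theorem \ref{thm:sublinear}}

For a bounded function $f$ on an interval containing all $\ell_j$ with $j\ge2$, let
\[
\Xi_f=(Nd)^{-1/2}\sum_{j\ge2}f(\ell_j)\,(d\,g_jg_j^\T-I_d).
\]
Bernstein's inequality and a net argument give $\|\Xi_f\|\le C\|f\|_\infty$ with probability at least $1-2e^{-d}$. We claim that for continuous $f$ there is a coupling with a normalized $d\times d$ GOE matrix $G$, independent of $g_1$, such that
\begin{equation}\label{eq:GOE}
\big\|\Xi_f-\|f\|_{L^2(\mu)}G\big\|\to0\quad\text{in probability}.
\end{equation}

First let $f$ be the indicator of an interval. Then $\Xi_f$ is a centered Wishart matrix, and $\|\Xi_f\|\le2\|f\|_{L^2(\mu)}+o_P(1)$ by the Gaussian singular value bounds of \cite{DS}. This gives \eqref{eq:GOE} if the interval has mass zero. Otherwise the eigenvalue distribution of $\Xi_f$ tends to the semicircle law of variance $\|f\|^2_{L^2(\mu)}$ \cite{BY}. Its ordered eigenvalues are then uniformly close to those of $\|f\|_{L^2(\mu)}G$. Both matrices are orthogonally invariant, so we may give them the same eigenvectors, and \eqref{eq:GOE} follows.

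Disjoint intervals give independent matrices, and a linear combination of independent GOE matrices is a multiple of a GOE matrix. So \eqref{eq:GOE} holds for step functions. It extends to continuous $f$ by uniform approximation.

\paragraph*{Part 1.} Let $A_z^{(n)}$ and $\xi_n$ be defined like $A_z$ and $\xi$, from $N^{-1}\sum_{j\ge2}\delta_{\ell_j}$. They converge to $A_z$ and $\xi$, and $z_{0,n}\to z_0$. Fix $\zeta\in\RR$ and let $z=z_{0,n}+\zeta\sqrt{\alpha_n}$. With $e_k$ the last coordinate vector, the hypothesis gives
\[
\sqrt{\alpha_n}\,(z-\ell_1)\phi(\ell_1)\phi(\ell_1)^\T\to-\tau\sqrt{\mm_2}\,e_ke_k^\T .
\]
Hence $\alpha_nH(z)=A^{(n)}_{z_{0,n}}\otimes I_d+\sqrt{\alpha_n}\,T$ with $\|T\|=O_P(1)$. By \eqref{eq:GOE} for $f=(x-z_0)\psi^2$,
\begin{equation}\label{eq:compressed}
(\xi_n\otimes I_d)^\T T(\xi_n\otimes I_d)=\zeta\mm_0I_d-\sqrt{\mm_2}\,(G+\tau g_1g_1^\T)+o_P(1).
\end{equation}
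The matrix $A^{(n)}_{z_{0,n}}\otimes I_d$ vanishes on $\xi_n\otimes\RR^d$ and is $\succeq cI$ on the orthogonal complement. By a Schur complement, $H(z)$ has as many negative eigenvalues as an $O_P(\sqrt{\alpha_n})$ perturbation of \eqref{eq:compressed}.

Since $\|g_1\|\to1$, the largest eigenvalue of $G+\tau g_1g_1^\T$ tends to $\tau+1/\tau$ if $\tau>1$, and to $2$ otherwise. The second largest tends to $2$; see \cite{BN11}. As $\zeta$ is arbitrary, part 1 follows.

\paragraph*{Parts 2 and 3.} Here let $H_0$ and $B_0$ omit only the term $j=1$. Fix $\eps>0$. Uniformly in $z\ge z_0+\eps$, we have $A_z\succeq czI$ and
\[
\alpha_nH_0(z)=A_z\otimes I_d+o_P(z),\qquad \alpha_nB_0=A'\otimes I_d+o_P(1).
\]
Also $w_1=\ell_1^{q+1/2}(e_k\otimes g_1+o_P(1))$. Put $\tau_n=\alpha_n\ell_1^{2q+1}$ and $Q(z)=w_1^\T H_0(z)^{-1}w_1$, so that $Q'=-w_1^\T H_0^{-1}B_0H_0^{-1}w_1$. Then, uniformly in the same range,
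\[
1/Q=(1+o_P(1))\,\chi/\tau_n,\qquad (1/Q)'=(1+o_P(1))\,\chi'/\tau_n .
\]

By the Sherman--Morrison formula, $R_{11}(z)=1/(z-\ell_1+1/Q(z))$. In both regimes, if $\eps$ is small, this function has a pole above $z_0+\eps$ with probability tending to one. Since $H_0(z_0+\eps)\succ0$, at most one $\hat\sigma_i^2$ lies there. So the pole is $\hat\sigma_1^2$, and its residue is $\ip{a_1}{\hat u_1}^2$. Therefore
\[
\chi(\hat\sigma_1^2)=(1+o_P(1))\,\tau_n(\ell_1-\hat\sigma_1^2),\qquad
\ip{a_1}{\hat u_1}^2=\frac{(1+o_P(1))\,\tau_n}{\tau_n+\chi'(\hat\sigma_1^2)} .
\]
In part 2, $\tau_n\ell_1\to\tau$ and $\tau_n\to0$, and we conclude using $\ip{b_1}{\hat v_1}^2=\ell_1\ip{a_1}{\hat u_1}^2/\hat\sigma_1^2$. In part 3, $\tau_n\to\tau$. The first relation forces $\hat\sigma_1^2\to\infty$, and the second gives the claim. \qed

\section{Proof of Theorem \ref{thm:q0}}

By \eqref{eq:MP}, $\sqrt{\gamma\wedge\gamma^{-1}}\,x\,d\mu(x)$ is the standard semicircle law centered at $\rho$. Its Cauchy transform $\mathsf s$ satisfies $y=\rho+\mathsf s(y)+1/\mathsf s(y)$ off the support, and $\mathsf s(\lambda(\sigma))=\sigma^{-2}$. Note also that $\alpha\sqrt{\gamma\wedge\gamma^{-1}}=\delta$.

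Fix $\sigma>\sigma_*$. Write $\lambda=\lambda(\sigma)$, $\theta=\theta(\lambda)$ and $\tilde\lambda=\theta-\lambda<0$. Let $s=\mathsf s(\lambda)>0$ and $\tilde s=\mathsf s(\tilde\lambda)<0$. By \eqref{eq:scalar2}, $M(\theta)+x(\theta-x)=(\lambda-x)(x-\tilde\lambda)$. Moreover,
\[
\frac{\theta-x}{(\lambda-x)(x-\tilde\lambda)}=\frac1{\lambda-\tilde\lambda}\Big(\frac{\tilde\lambda}{\lambda-x}-\frac{\lambda}{\tilde\lambda-x}\Big).
\]
So \eqref{eq:scalar} at $z=\theta$ becomes
\begin{equation}\label{eq:pair}
\lambda(\tilde s+\delta)=\tilde\lambda(s+\delta).
\end{equation}
Substitute $\lambda=\rho+s+1/s$ and $\tilde\lambda=\rho+\tilde s+1/\tilde s$, and divide by $(\tilde s-s)/(s\tilde s)$. This gives $\eta s\tilde s+s+\tilde s+\delta=0$. Hence
\[
\tilde s=-\frac{s+\delta}{1+\eta s},\qquad w:=-s\tilde s=\frac{s(s+\delta)}{1+\eta s}=\frac\delta h,\qquad s+\tilde s=\eta w-\delta .
\]
It follows that
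\[
\theta=\lambda+\tilde\lambda=2\rho+(\eta w-\delta)(1-1/w)=\rho+\eta w+\delta/w=\rho+h+\delta\eta/h .
\]

Differentiating $M(\theta(\lambda))=\lambda(\lambda-\theta(\lambda))$ and using \eqref{eq:scalar2}, we get $\omega=\theta'(\lambda)/(2-\theta/\lambda)$. By \eqref{eq:pair},
\[
2-\frac\theta\lambda=1-\frac{\tilde s+\delta}{s+\delta}=1+\frac{s(1-\delta\eta)}{(s+\delta)(1+\eta s)}=s\,\partial_s\log w .
\]
On the other hand,
\[
\theta'(\lambda)=\frac{\partial_s\theta}{\partial_s\lambda}=\frac{\delta/w-\eta w}{1/s-s}\;s\,\partial_s\log w .
\]
Dividing gives $\omega=(h-\delta\eta/h)/(\sigma^2-\sigma^{-2})$.

As $\sigma\downarrow\sigma_*>1$, we have $\omega\to0$ and $\theta\to z_+$. So $h(\sigma_*)=\sqrt{\delta\eta}$ and $z_+=\rho+2\sqrt{\delta\eta}$. Finally, $\omega>0$, so
\[
(\sigma^2-\sigma^{-2})\,\omega=h-\delta\eta/h=\sqrt{(\theta-\rho)^2-4\delta\eta}=\sqrt{(\theta-z_+)(\theta-z_-)} .
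\]
Inserting this into \eqref{eq:shrinker} gives the formula for $\Upsilon$. \qed

\end{document}
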